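# Denoising Flows on Trees under $\ell_p$ Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flow on a rooted tree with $n$ vertices is observed in Gaussian noise. Wang recently found the minimax risk under squared error on every tree, and attained it in $O(n^2\log n)$ operations. We determine the minimax risk under $\ell_p$ loss for every $1\le p<3$, on every tree and at every budget and noise level. The rate is an explicit maximum over dyadic scales. One estimator, a maximum of penalized path averages, attains it for all these $p$ in $O(n\log n)$ operations. The range is optimal: for each $p\ge3$, two trees with the same profile have rates that differ by a power of $\log n$. A local version of the profile gives the minimax rate in weak $\ell_p$ for every finite $p$. For $p>3$ it gives the $\ell_p$ risk within a factor $\log\log n$, and this factor cannot be reduced. We also determine the rate in the supremum norm.

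**Keywords.** Tree flow, isotonic regression, minimax risk, $\ell_p$ loss, multiscale estimation.

## 1. Introduction

The two classical special cases of flow denoising have long been studied under general losses. For monotone sequences, the cube-root rate extends from squared error to $\ell_p$ loss with $p<3$ (Zhang, 2002). For $\ell_1$ balls, the $\ell_p$ risk is governed by a threshold of order $\sqrt{\log}$ (Donoho and Johnstone, 1994). Chatterjee and Lafferty (2018) placed both problems in one model, in which mass descends a rooted tree and may stop at any vertex.

Wang (2026) found the minimax risk of this model under squared error on every tree. The answer depends on the tree only through its ancestor covering numbers, and the proof rests on Euclidean metric entropy. Under other losses that route is closed, because the metric that measures the error is no longer the one that measures statistical distinguishability. We ask what the $\ell_p$ rate is, and for which $p$ the covering numbers still determine it.

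### 1.1. Our Results

Let $T$ be a tree with root $o$, $n\ge2$ vertices and maximal depth $h_T$. Let $\Delta$ be the largest number of children of a vertex. Each vertex is its own ancestor and descendant. A *flow* is a vector $\mu\ge0$ with $\mu_v\ge\sum_{c\in\operatorname{ch}(v)}\mu_c$ at every vertex, and $\mathcal F_V(T)$ is the set of flows with $\mu_o=V$. We observe $Y=\mu+\sigma Z$ with $Z\sim N(0,I_n)$, where $V,\sigma>0$ are known. For $1\le p<\infty$, the minimax risk and its weak form are

$$
R_p^*=\inf_{\hat\mu}\sup_{\mu\in\mathcal F_V(T)}\mathbb E\|\hat\mu-\mu\|_p^p,
\qquad
W_p^*=\inf_{\hat\mu}\sup_{\mu\in\mathcal F_V(T)}\sup_{t>0}\ t^p\,\mathbb E\,\#\{v:|\hat\mu_v-\mu_v|\ge t\}.
$$

Thus $W_p^*\le R_p^*$. Define $R_\infty^*$ like $R_p^*$, with loss $\|\hat\mu-\mu\|_\infty$. Constants in $\lesssim$ and $\asymp$ depend only on $p$.

The *level* $\operatorname{lev}(v)$ of a nonroot vertex is its depth minus one. Its *height* $\eta(v)$ is the number of vertices on a longest downward path from it. A *scale* is a number $r\in\{1,2,4,\dots\}$. Put

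$$
B_r=\{v\ne o:\ r\text{ divides }\operatorname{lev}(v),\ \eta(v)\ge r\},\qquad N_r=|B_r|.
$$

The sets $B_r$ decrease with $r$, and $N_r\ge1$ exactly when $r\le h_T$. The *profile* $(N_r)$ is computable in linear time and interlaces with the ancestor covering numbers (Lemma 2.1). Define

$$
\lambda_r=1+\Big[\log\frac{\sigma N_r}{V\sqrt r}\Big]_+,\qquad t_r=\sigma\sqrt{\frac{\lambda_r}r},\qquad
\Phi_p=\max_{r\le h_T}\ r\min\{V^p,\ Vt_r^{p-1},\ N_rt_r^p\}. \tag{1.1}
$$

Theorem 1, proved in Section 3, states that

$$
R_p^*\asymp\Phi_p\qquad(1\le p<3),
$$

and that one estimator attains all these rates in $O(n\log n)$ operations. Informally, $t_r$ is the mass that can be hidden along a path of $r$ vertices. The three entries of the minimum correspond to one parcel holding the whole budget, to $V/t_r$ parcels, and to one parcel for each point of $B_r$. At $p=2$ the theorem gives a closed form for the rate in Wang's Theorem 1, and improves on the $O(n^2\log n)$ running time of Wang's Theorem 2.

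For larger $p$ it matters where the branching occurs. For $z\in B_r\cup\{o\}$, let $D_r(z)$ be the set of descendants of $z$ in $B_r$ within distance $6r$, and put $d_r(z)=|D_r(z)|$. The *local profile* $M_r(k)$ is the sum of the $k$ largest numbers $d_r(z)$, or of all of them if there are fewer than $k$. Set

$$
G(r,k,M)=kr\min\Big\{\frac Vk,\ \sigma\sqrt{\frac{\log(eM/k)}r}\Big\}^p,\qquad
\Psi_p=\max_{r,k}\,G(r,k,M_r(k)), \tag{1.2}
$$

where the maximum runs over scales $r$ and integers $k$ with $1\le k\le M_r(k)$.

Theorem 2, proved in Section 4, shows that $W_p^*\asymp\Psi_p$ for every finite $p$. It bounds $R_p^*/\Psi_p$ by a multiple of $\log\log n$ when $p>3$ and of $\log n$ when $p=3$. It also gives

$$
R_\infty^*\asymp\min\Big\{V,\ \sigma\sqrt{\log\big(1+\Delta+\min\{n,V/\sigma\}\big)}\Big\}. \tag{1.3}
$$

Theorem 3, proved in Section 5, shows that the threshold $p=3$ is real. For every $p\ge3$ the profile fails to determine $R_p^*$, and $R_p^*/\Psi_p$ can be of order $\log\log n$. Hence the strong and weak risks are comparable on all trees if and only if $p<3$.

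We do not obtain a constant-factor formula for $R_p^*$ on all trees when $3\le p<\infty$. At $p=3$, the worst ratio $R_3^*/\Psi_3$ is located only between $\log\log n$ and $\log n$.

### 1.2. Technical Overview

A flow is nonincreasing along downward paths, so an average along a path from $v$ estimates a lower bound on $\mu_v$. Our first estimator takes the best of the resulting lower confidence bounds. Its bias sits near the ends of *runs*, the stretches on which a rounded copy of the flow is constant. Thresholds are set separately on layers of comparable height, and a naive analysis would spend the budget once per layer. But thresholds grow down the tree while flows shrink, and a potential function turns this into a telescoping sum.

The lower bound hides parcels of mass in local groups of branches. At the scale that maximizes the rate, these groups carry a fixed share of the entropy, since otherwise doubling the scale would increase the rate. Both halves use $p<3$ for the same reason: a unit of mass hidden at scale $r$ causes loss $r^{(3-p)/2}$, up to an entropy factor, so long scales dominate.

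For $p\ge3$, false alarms from short paths become too expensive. Our second estimator therefore searches from coarse scales to fine ones, and stops wherever two tests certify that the flow is locally simple.

### 1.3. Related Work

The closest work is Wang (2026). From it we take the role of ancestor nets and the idea of sharing the budget among groups of branches. No result of that paper is used in our proofs. It also treats unknown $V$ and $\sigma$, and least squares, which we do not. Chatterjee and Lafferty (2018) introduced the model, and suggested setting light branches to zero as a route to efficient estimation. Neykov (2023) characterized squared-error risk under bounded convex constraints. Lifshits and Linde (2011) used covering numbers of trees to bound the entropy of summation operators into $\ell_q$.

Lower confidence bounds for monotone curves built from local averages appear in Dümbgen (2003), and our scale-dependent penalty is of the kind introduced by Dümbgen and Spokoiny (2001). Bounding $\ell_p$ risk by counting the points that need short windows follows Lepski, Mammen and Spokoiny (1997). The exponent $3$ is the familiar boundary between the dense and sparse zones for functions of bounded variation (Donoho et al., 1995). Gao, Han and Zhang (2020) and Deng and Zhang (2020) treat $\ell_p$ loss in other isotonic models. The second-moment calculation in Section 5 adapts the analysis of a hidden path by Arias-Castro et al. (2008).

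## 2. The Profile, Runs, and Hidden Particles

By scaling we take $\sigma=1$ from now on. Every estimator returns $V$ at the root, which we ignore when counting errors. All paths are directed downward. We use freely that the values of a flow on pairwise incomparable descendants of $v$ sum to at most $\mu_v$.

A *particle of mass $a$ at $u$* is the flow equal to $a$ on the ancestors of $u$ and zero elsewhere. Particles of total mass at most $V$, with the remainder placed at the root, sum to a member of $\mathcal F_V(T)$.

Let $N^\uparrow(q)$ be the ancestor covering number: the least size of a set containing an ancestor of each vertex within distance $q$.

**Lemma 2.1 (Profile).** *For every scale $r$:*

1. *Each $w\in B_r$ starts a path $P_w$ of $r$ vertices, and these paths are pairwise disjoint.*
2. *At most $rN_r$ nonroot vertices have height at least $2r-1$.*
3. *Each vertex has an ancestor in $B_r\cup\{o\}$ within distance $2r-2$, and $N^\uparrow(2r-2)\le N_r+1\le N^\uparrow(r-1)$.*
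4. *Each point of $B_r$ lies in at most seven sets $D_r(z)$. Also $M_r(k)\ge k$ for $k\le N_r$, and $M_r(k)\ge N_r\min\{1,k/(N_{2r}+1)\}$.*

*Proof.* (1) Two such paths either occupy disjoint sets of levels or start at different vertices of one level.

(2) Such a vertex has a descendant in $B_r$ at distance less than $r$. It is determined by that descendant and that distance.

(3) A vertex of level at least $r-1$ has an ancestor at distance between $r-1$ and $2r-2$ whose level is divisible by $r$. This ancestor lies in $B_r$. Other vertices are within $r-1$ of the root. Conversely, a cover of radius $r-1$ contains $o$ and meets every $P_w$, since it covers the last vertex of $P_w$.

(4) A point of $B_r$ has at most seven ancestors in $B_r\cup\{o\}$ within distance $6r$. The second claim holds because $z\in D_r(z)$ for $z\in B_r$. By (3) at scale $2r$, the $N_{2r}+1$ sets $D_r(z)$ with $z\in B_{2r}\cup\{o\}$ cover $B_r$, which gives the third. ∎

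Fix $\mu\in\mathcal F_V(T)$ and $y>0$. The rounded vector $x=\lfloor\mu/y\rfloor$ is again a flow. A *$y$-run* is a maximal path of nonroot vertices on which $x$ is constant and positive. At most one child of $v$ can share a positive value $x_v$, so the runs partition $\{v\ne o:\mu_v\ge y\}$.

**Lemma 2.2 (Runs).** *Let $g=[2x-1]_+$. For $v\neq o$,*

$$
g_v-\sum_{c\in\operatorname{ch}(v)}g_c\ \ge\ \mathbf 1\{v\text{ ends a }y\text{-run}\}.
$$

*In particular, there are at most $2V/y$ runs.*

*Proof.* Both sides vanish if $x_v=0$. Otherwise the left side is $2(x_v-\sum_cx_c)+m-1$, where $m$ children have $x_c\ge1$. This is a nonnegative integer, and it vanishes only if $m=1$ and that child continues the run. Now sum over $v\ne o$. ∎

All our lower bounds use the following standard second-moment argument.

**Lemma 2.3 (Identification).** *Let $\xi_1,\dots,\xi_m$ be random vectors with $\mathbb E\exp\langle\xi_i,\xi_i'\rangle\le Q$, where $\xi_i'$ is an independent copy of $\xi_i$. Suppose that they are deterministic on a coordinate set $U$, and that any two differ by at least $a$ in at least $r$ coordinates of $U$. Observe $\xi_I+Z$, with $I$ uniform and $I$, $(\xi_i)$, $Z$ independent. With probability at least $1-\sqrt{Q/m}$, any estimator of $\xi_I$ errs by at least $a/2$ in at least $r/2$ coordinates of $U$.*

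*Proof.* The likelihood ratio $L_i$ of $\xi_i+Z$ with respect to $Z$ satisfies $\mathbb E_0L_i^2=\mathbb E\exp\langle\xi_i,\xi_i'\rangle$. Any rule therefore identifies $I$ with probability at most

$$
m^{-1}\mathbb E_0\max_iL_i\le m^{-1}\Big(\sum_i\mathbb E_0L_i^2\Big)^{1/2}\le\sqrt{Q/m}.
$$

Consider the rule that selects the $\xi_i$ differing from the estimate by at least $a/2$ in the fewest coordinates of $U$. It is correct whenever the estimate has fewer than $r/2$ such errors. ∎

## 3. The Rate Formula

**Theorem 1 (Rate formula).** *For every $1\le p<3$, every tree $T$ and all $V,\sigma>0$,*

$$
R_p^*\asymp W_p^*\asymp\Phi_p\asymp\Psi_p .
$$

*The upper bound is attained by an estimator that does not depend on $p$ and is computed in $O(n\log n)$ arithmetic operations.*

We prove the chain $\Phi_p\lesssim\Psi_p\lesssim W_p^*\le R_p^*\lesssim\Phi_p$, starting with the last link.

### 3.1. The Path Estimator

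Let $r_*$ be the smallest scale with $N_r\le V\sqrt r$. If $r_*=1$, return $Y$. Its risk is of order $N_1=n-1$, and $\Phi_p\ge N_1$ by (1.1) at $r=1$.

Otherwise, partition the nonroot vertices into *layers*

$$
F_r=\{v:2r-1\le\eta(v)<4r-1\}\quad(r<r_*),\qquad F_{r_*}=\{v:\eta(v)\ge2r_*-1\}.
$$

Call $F_r$ *live* if $t_r\le V$. Outside the live layers, set $\hat\mu_v=0$. For $v$ in a live layer $F_r$, set

$$
\hat\mu_v=\max_P\big[\bar Y_P-\tau_r(|P|)\big]_+,\qquad
\tau_r(\ell)=\sqrt{\frac{2\lambda_r+4\log(r/\ell)}{\ell}}. \tag{3.1}
$$

Here $\bar Y_P$ is the average of $Y$ over $P$. The maximum runs over the paths $P\subseteq F_r$ that start at $v$ and whose number of vertices is a scale at most $r$.

A path is determined by its last vertex and its length, so there are $O(n\log n)$ candidates in all. A depth-first traversal that stores the current root path and its partial sums evaluates each in constant time.

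Since $\lambda_r$ is nonincreasing, $t_{r/2}\ge\sqrt2\,t_r$. The next lemma uses this growth to spend the budget only once across all layers.

**Lemma 3.1 (Telescoping).** *Let $E_r(y)$ be the number of $y$-runs that meet $F_r$. If positive numbers $y_r$, indexed by the scales $r\le r_*$, satisfy $y_{r/2}\ge\sqrt2\,y_r$, then $\sum_ry_rE_r(y_r)\le8V$.*

*Proof.* Let $C_r$ be the set of top vertices of the forest $F_1\cup\dots\cup F_r$, with $C_r=\varnothing$ for $r<1$. Put

$$
S_r(y)=\sum_{v\in C_r}[2\mu_v-y]_+\le2V.
$$

This is nonincreasing in $y$. It is nondecreasing in $r$, because $u\mapsto[2u-y]_+$ is nondecreasing and superadditive on $[0,\infty)$.

A run that meets $F_r$ either ends in $F_r$ or contains a vertex of $C_{r/2}$. Summing Lemma 2.2 over $F_r$ gives

$$
E_r(y)\le\sum_{C_r}g_v-\sum_{C_{r/2}}g_v+\#\{v\in C_{r/2}:x_v\ge1\}
=\sum_{C_r}[2x_v-1]_+-\sum_{C_{r/2}}[2x_v-2]_+ .
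$$

As $\mu_v/y-1<x_v\le\mu_v/y$, we obtain

$$
y_rE_r(y_r)\le S_r(y_r)-S_{r/2}(4y_r)\le S_r(y_r)-S_{r/16}(y_{r/16}),
$$

where the last term is zero if $r<16$. These differences telescope along the four residue classes of $\log_2r$ modulo $4$. ∎

**Proposition 3.2.** *For $1\le p<3$, the estimator (3.1) has risk $\lesssim\Phi_p$.*

*Proof.* Sums over $r$ below run over nonempty layers. For $r<r_*$ we have $N_r>V/t_r$, so the term of (1.1) at $r$ equals $rV\min\{V,t_r\}^{p-1}$. If $F_{r_*}$ is nonempty, then $N_{r_*}\ge1$ and $t_{r_*}=r_*^{-1/2}\le V$. That layer is then live, and the term at $r_*/2$ is at least $\frac12r_*Vt_{r_*}^{p-1}$. Hence

$$
AV\le2\Phi_p,\qquad A:=\max\{rt_r^{p-1}:F_r\text{ is live and nonempty}\},
$$

with $A=0$ if there is no such layer. Lemma 2.1(2) and the definition of $\lambda_r$ give

$$
|F_r|\le rN_r\le Vr^{3/2}e^{\lambda_r-1}. \tag{3.2}
$$

*Layers that are not live.* Vertices of equal height are incomparable, so $\sum_{F_r}\mu_v\le2rV$ for $r<r_*$. A layer that is not live therefore costs at most $2rV^p$, where $rV^p\le\Phi_p$. Summing over dyadic $r$ gives at most $4\Phi_p$.

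*Overestimation.* Since $\bar Y_P\le\mu_v+\bar Z_P$, we have $[\hat\mu_v-\mu_v]_+\le\max_P[\bar Z_P-\tau_r(|P|)]_+$. For a path of $\ell$ vertices, the Gaussian tail bound gives

$$
\mathbb E[\bar Z_P-\tau_r(\ell)]_+^p\lesssim\ell^{-p/2}e^{-\lambda_r}(\ell/r)^2.
$$

There are at most $|F_r|$ paths of each length. By (3.2), the layer contributes

$$
\lesssim|F_r|\,r^{-p/2}e^{-\lambda_r}\le Vr^{(3-p)/2}.
$$

As $p<3$, the sum over live layers is comparable to its largest term, which is at most $AV$.

*Underestimation.* For $v$ in a live layer $F_r$, define the deterministic quantity

$$
e_v=\min\Big\{\mu_v,\ \min_P\big(\mu_v-\mu_{\operatorname{end}(P)}+\tau_r(|P|)\big)\Big\}.
$$

Using a minimizing path in (3.1), together with $\mathbb E|\bar Z_P|^p\lesssim\tau_r(|P|)^p$, gives $\mathbb E[\mu_v-\hat\mu_v]_+^p\lesssim e_v^p$. It remains to sum these terms.

Fix $\beta>1/2$ with $\beta(p-1)<1$. For $j\in\mathbb Z$ put $y_{r,j}=Kt_r2^{\beta j}$, where $K=K(p)$ is so large that $\tau_r(r2^{-j})\le y_{r,j}$ whenever $1\le2^j\le r$. We claim that

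$$
\#\{v\in F_r:e_v>2y_{r,j}\}\le2r\,2^{-[j]_+}E_r(y_{r,j})\qquad\text{if }j\ge0\text{ or }r<r_*. \tag{3.3}
$$

Every vertex counted lies on a $y_{r,j}$-run. There are three cases.

- If $j<0$, a run has at most $2r$ vertices in $F_r$.
- If $1\le2^j\le r$, the vertex is among the last $r2^{-j}$ vertices of its run in $F_r$. Otherwise a path of that length along the run would give $e_v\le2y_{r,j}$.
- If $2^j>r$, the one-vertex path shows that the set is empty.

Suppose $p>1$. For $r<r_*$, use $e_v^p\lesssim\sum_{j\in\mathbb Z}y_{r,j}^p\mathbf 1\{e_v>2y_{r,j}\}$. In the top layer, use the same bound with $j\ge0$ and an additional term $y_{r_*,0}^p$. By (3.2), these additional terms total $\lesssim Vr_*^{(3-p)/2}\le AV$. By (3.3) and Lemma 3.1,

$$
\sum_ve_v^p\lesssim AV+A\sum_{j\in\mathbb Z}2^{\beta(p-1)j-[j]_+}\sum_ry_{r,j}E_r(y_{r,j})\lesssim AV.
$$

If $p=1$, treat the top layer in the same way, so that only $j\ge0$ occurs. The other live layers cost at most $\sum_r2rV\le4AV$, since $e_v\le\mu_v$. ∎

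### 3.2. The Lower Bound

**Proposition 3.3.** *For every $1\le p<\infty$, $W_p^*\gtrsim\Psi_p$.*

*Proof.* Fix $r$ and $k$ with $k\le M:=M_r(k)$. We first find between $k/7$ and $k$ disjoint *groups* in $B_r$. Each is contained in one set $D_r(z)$, and all have a common size $m\ge1$ with $\log(m+1)\gtrsim\log(eM/k)$.

If $M<14k$, take $\lceil k/7\rceil$ singletons, which is possible since $k\le M\le7N_r$. Otherwise put $m=\lfloor M/(14k)\rfloor$. The $k$ largest sets $D_r(z)$ have a union of size at least $M/7$. Make them disjoint and cut each into groups of size $m$. Fewer than $km\le M/14$ points are left over, so at least $k$ groups result. Keep $k$ of them.

Give each group a particle of mass

$$
a=\min\Big\{\frac Vk,\ \sqrt{\frac{\log(m+1)}{14r}}\Big\}.
$$

For a group $S\subseteq D_r(z)$, the particle has $m+1$ equally likely positions: the end of $P_w$ for some $w\in S$, or a default position at the parent of $z$ (at $o$ if $z=o$). The groups choose independently.

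Condition on the other groups, and subtract their flows and the default flow. The hypotheses are now zero and $m$ vectors equal to $a$ on a path of at most $7r$ vertices. Any two differ by $a$ along a whole path $P_w$, namely the one belonging to the deeper choice, or to either choice if they are at one level.

Apply Lemma 2.3 with $U=\bigcup_{w\in S}P_w$ and $Q=e^{7ra^2}\le\sqrt{m+1}$. With probability at least $1-2^{-1/4}$, there are at least $r/2$ errors of size at least $a/2$ in $U$. The sets $U$ of different groups are disjoint. Thus $W_p^*\gtrsim kra^p\gtrsim G(r,k,M)$. ∎

### 3.3. From the Global Profile to the Local One

**Proposition 3.4.** *For $1\le p<3$, $\Phi_p\lesssim\Psi_p$.*

*Proof.* Let $\Gamma$ be the maximum of $G(r,k,N_r)$ over scales $r\le h_T$ and real $k\in[1,N_r]$. We first check that $\Phi_p\le\Gamma$, scale by scale.

- If $V/t_r>N_r$, then $\lambda_r=1$. The choice $k=N_r$ gives $G=rN_rt_r^p$.
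- If $1\le V/t_r\le N_r$, take $k=V/t_r$. Then $\log(eN_r/k)\ge\lambda_r$, so $G=rVt_r^{p-1}$.
- If $V<t_r$, take $k=1$. Either $V^2r\le1$, or $V^2r<\lambda_r\le\log(eN_r)$. In both cases $G=rV^p$.

Now let $(r,k)$ attain $\Gamma$, and put $h=\log(eN_r/k)$ and $k'=\lfloor k\rfloor$. It suffices to prove $\log(eM_r(k')/k')\gtrsim h$. This is immediate for bounded $h$, so assume that $h$ exceeds a large constant depending on $p$.

Since $p<3$, there is $\gamma>\sqrt2$ with $\gamma^{p-1}<2$. Choose $\varepsilon>0$ with $1-2\varepsilon\ge2/\gamma^2$. Suppose that $N_{2r}\ge N_re^{-\varepsilon h}$. Then $N_{2r}\ge\gamma k$, and

$$
\log\frac{eN_{2r}}{\gamma k}\ge(1-\varepsilon)h-\log\gamma\ge\frac{2h}{\gamma^2}.
$$

It follows that $G(2r,\gamma k,N_{2r})\ge2\gamma^{1-p}\Gamma>\Gamma$, a contradiction. Hence $N_{2r}<N_re^{-\varepsilon h}$, and Lemma 2.1(4) gives

$$
\frac{M_r(k')}{k'}\ge\min\Big\{\frac{N_r}{k'},\ \frac{N_r}{N_{2r}+1}\Big\}\ge\tfrac12e^{\varepsilon h}. \qquad∎
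$$

Propositions 3.2 to 3.4 prove Theorem 1. They also show that $R_p^*\asymp\Gamma$. Since $G(2r,k,M)\le2G(r,k,M)$, Lemma 2.1(3) lets us replace $N_r$ by $N^\uparrow(r-1)-1$ in $\Gamma$ at the cost of a factor two. The ancestor covering numbers therefore determine the rate throughout $1\le p<3$.

## 4. Estimation with the Local Profile

**Theorem 2 (Local rates).** *For every tree, all $V,\sigma>0$ and every $1\le p<\infty$, we have $W_p^*\asymp\Psi_p$. Moreover,*

$$
\Psi_3\lesssim R_3^*\lesssim\Psi_3\log n,\qquad
\Psi_p\lesssim R_p^*\lesssim\Psi_p\log\log(8n)\quad(p>3).
$$

*The supremum-norm risk satisfies (1.3) with universal constants.*

We first estimate to one fixed accuracy, and then combine the accuracies.

### 4.1. A Coarse-to-Fine Search

Fix an integer $k\ge1$, and put $t=V/k$ and $H_r=e^{t^2r}$. Let $\rho$ be the smallest scale such that

$$
t^2\rho\ge1\quad\text{and}\quad M_r(k)\le kH_r\ \text{ for every scale }r\ge\rho. \tag{4.1}
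$$

Call a vertex *wrong* if it is estimated with error greater than $41t$.

**Proposition 4.1.** *There is an estimator $\hat\mu^t$ under which, for every $\mu\in\mathcal F_V(T)$, the expected number of wrong vertices is at most $6k(\rho-1)+Ck\rho/H_\rho$, with $C$ universal.*

*Proof.* The *window* of $w\in B_r$ is the path of $r$ nonroot vertices ending at $w$, when it exists. Let $A_r(w)$ be the average of $Y$ over it. Call the window *noisy* if the average of $Z$ over it exceeds $10t$ in absolute value. This has probability at most $2H_r^{-50}$.

*Sites.* At scale $r$, *band* $j$ consists of the levels in $[jr,(j+1)r)$. For $j\le3$, the whole band is one *top site*, with *apex* $o$. For $j\ge4$, group the vertices of the band into *sites* according to their ancestor at level $(j-3)r$. That ancestor is the apex of the site, and it lies in $B_r$. Sites other than the top sites have distinct apexes. Each site at scale $r/2$ is contained in one site at scale $r$, its *parent*.

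A site at scale $r$ with apex $z$ has at most $2d_r(z)+2$ children. Indeed, its children lie in two bands at scale $r/2$. In each band, either there is one top site, or the children have distinct apexes on a common level no deeper than $(j-1)r$. In the latter case each child has an ancestor in $D_r(z)$ at level $(j-1)r$, and this ancestor determines the child.

Call a site *crowded* if $d_r(z)>H_r$.

*The estimator.* Start at the smallest scale that is at least $\max\{\rho,h_T\}$, where there is a single site. At a visited site of scale $r>\rho$, with band $j$ and apex $z$, apply the first rule that fits.

1. If the site is a top site or is crowded, visit its children.
2. If $A_r(u)\le11t$ for every $u\in D_r(z)$ at level $(j-1)r$, return zero on the site.
3. If $A_r(z)-A_r(w)\le21t$ for some $w\in D_r(z)$ at level $(j+2)r$, choose one such $w$. Return $A_r(z)$ at the ancestors of $w$ in the site, and zero on the rest of the site.
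4. Otherwise, visit its children.

At a visited site of scale $\rho$, estimate $\mu_v$ by the largest value of $A_\rho(w)$. Here $w\in B_\rho$ ranges over the descendants of $v$ at the first level divisible by $\rho$ that is at least $\operatorname{lev}(v)+\rho-1$. Return zero if there is no such $w$.

Every window used at a site belongs to a point of $D_r(z)$. Let $\xi_S$ be the largest absolute average of $Z$ over the windows of these points. Call the site $S$ *quiet* if $\xi_S\le10t$.

*Errors at one site.* Suppose that rule 2 applies. Every vertex of the site lies below some tested $u$, and $\mu_u\le11t+\xi_S$. On each level, the flow in the site therefore totals at most $H_r(11t+\xi_S)$.

Suppose that rule 3 applies. At an ancestor of $w$ in the site, the flow lies between the two window means, so the error is at most $21t+\xi_S$. On each level, the flow at the remaining vertices totals at most the difference of those means, hence at most $21t+2\xi_S$.

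Under either rule, a quiet site has no wrong vertex. In general the number of wrong vertices is at most

$$
CrH_r\,(\xi_S/t)\,\mathbf 1\{\xi_S>10t\}. \tag{4.2}
$$

At scale $\rho$, call $v$ *short* if it is among the last $3\rho-3$ vertices of a $t$-run. By Lemma 2.2, at most $6k(\rho-1)$ vertices are short. Suppose that $v$ is not short and none of its windows is noisy. All its windows lie below $v$, and if $\mu_v\ge t$, one of them lies on its run. Its error is therefore at most $11t$. Each window serves at most $\rho$ vertices.

Let $X_S$ be the number of wrong vertices that $S$ would output if visited, excluding short vertices at scale $\rho$. At that scale, $X_S$ is at most $\rho$ times the number of noisy windows. Thus (4.2) bounds $X_S$ for uncrowded sites at every scale $r\ge\rho$. A union bound over at most $H_r$ windows, Cauchy–Schwarz and $t^2r\ge1$ give, for these sites,

$$
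(\mathbb EX_S^2)^{1/2}\le CrH_r^{-11},\qquad \mathbb P(S\text{ is not quiet})\le2H_r^{-49}. \tag{4.3}
$$

*Marked sites.* Mark the top sites and the crowded sites. Also mark a site if its apex satisfies $\mu_z\ge t$, but the $t$-run through $z$ fails to contain the window of $z$ or fails to extend $6r-1$ edges below $z$. The marks are deterministic.

At scale $r\ge\rho$, fewer than $k$ apexes are crowded, by (4.1). Each of the at most $2k$ runs causes at most seven marks. There are consequently at most $19k$ marked sites, and their numbers $d_r(z)$ total at most $19kH_r$. By (4.3), and by counting noisy windows when $r=\rho$, the marked sites of scale $r$ satisfy

$$
\sum_S\mathbb EX_S\le CkrH_r^{-11}.
$$

*Unmarked sites.* An unmarked quiet site of scale $r>\rho$ never visits its children. If $\mu_z<t$, rule 2 fits. Otherwise the run through $z$ contains the window of $z$ and the window of some $w\in B_r$ at level $(j+2)r$. Their means differ by less than $t$, so rule 3 fits.

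For an unmarked site $S$, follow parents as long as they are unmarked, and call the last site reached $S_0$. The starting site is marked, so $S_0$ has a marked parent. By the bound on children, there are at most $CkH_{2r}=CkH_r^2$ possible sites $S_0$ at scale $r$.

Fix one. Its own contribution is at most $CrH_r^{-11}$. An uncrowded site of scale $r'\ge\rho$ has at most $2H_{r'}+2\le H_{r'}^3$ children. Hence at most $\prod_{r'\le r}H_{r'}^3\le H_r^6$ sites of each finer scale lead back to $S_0$. They can be visited only if $S_0$ is not quiet. By Cauchy–Schwarz and (4.3), their total contribution is at most $CrH_r^6H_r^{-24}$.

Adding up, the expected number of wrong vertices is at most

$$
6k(\rho-1)+Ck\sum_{r\ge\rho}rH_r^{-9}\le6k(\rho-1)+C'k\rho/H_\rho. \qquad∎
$$

### 4.2. Combining the Accuracies

*Proof of Theorem 2 for finite $p$.* By Theorem 1 and Proposition 3.3, only the upper bounds for $p\ge3$ remain.

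If $V\ge n-1$, the estimator $Y$ has risk $\lesssim n\lesssim\Psi_p$, as seen from $r=1$ and $k=n-1$. If $V^2h_T\le1$, the zero estimator has risk at most $h_TV^p\lesssim\Psi_p$, as seen from $k=1$ and $r\asymp h_T$.

Otherwise put $\theta=\min\{V,1\}$. Then

$$
\theta^p\le V\theta^{p-3}\lesssim\Psi_p. \tag{4.4}
$$

For the second inequality, take $r=1$ and $k=\lfloor V\rfloor$ if $V\ge1$. If $V<1$, take $k=1$ and the largest scale $r\le V^{-2}$.

Let $s_i=V2^{-i}$ for $0\le i\le I$, where $I\lesssim\log n$ is the first index with $s_I\le\theta/n$. Start from $\tilde\mu^{-1}=0$. Let $\tilde\mu^i_v$ be the point nearest to $\hat\mu^{s_i}_v$ within distance $123s_i$ of $\tilde\mu^{i-1}_v$. Return $\tilde\mu^I$.

Suppose that $v$ is first wrong at stage $i$. No earlier stage was altered by this clipping, so $|\tilde\mu_v^{i-1}-\mu_v|\le82s_i$. The remaining moves total at most $246s_i$, so the final error is at most $328s_i$. A vertex that is never wrong has error at most $41\theta/n$. Writing $e_i$ for the bound of Proposition 4.1 at $t=s_i$, we obtain

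$$
W_p^*\lesssim\theta^p+\max_is_i^pe_i,\qquad R_p^*\lesssim\theta^p+\sum_is_i^pe_i. \tag{4.5}
$$

Consider a stage $t=s_i$, with its values of $k$ and $\rho$. If $\rho=1$, then $V\ge t\ge1$ and $t^pe_i\lesssim Vt^{p-1}e^{-t^2}$. All such stages together contribute $\lesssim V\lesssim\Psi_p$.

If $\rho\ge2$, then $e_i\lesssim k\rho$, and the scale $r=\rho/2$ violates (4.1). There are two possibilities.

- If $t^2r<1$, then $t\le\theta$ and $k\rho t^p\le2Vt^{p-3}\lesssim\Psi_p$, by (4.4).
- If $M_r(k)>ke^{t^2r}$, then $\Psi_p\ge G(r,k,M_r(k))=krt^p$.

Thus every term in (4.5) is $\lesssim\Psi_p$. This proves the weak bound and the bound for $R_3^*$.

Now let $p>3$. In both cases above $t^2\rho/2\le\log(7n)$, since $M_r(k)\le7n$. Stages with $\rho\ge2$ therefore satisfy

$$
t\le\theta\sqrt{\log(7n)}\qquad\text{and}\qquad t^pe_i\lesssim Vt^{p-3}\log(7n).
$$

Those with $t\le\theta(\log7n)^{-1/(p-3)}$ contribute $\lesssim V\theta^{p-3}$ in total. Only $O(\log\log8n)$ others remain. ∎

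### 4.3. The Supremum Norm

*Proof of (1.3).* If $V\ge n-1$, use $Y$, whose risk is $\lesssim\sqrt{\log n}$. Otherwise put $b=\sqrt{6\log(1+\Delta+V)}$. If $V\le b$, use the zero estimator.

In the remaining case, use $\tilde\mu^I$. Since $d_r(z)\le(1+\Delta)^{6r}$, every stage with $s_i\ge b$ has $\rho=1$. Hence

$$
\mathbb E\|\tilde\mu^I-\mu\|_\infty\lesssim b+\sum_{s_i\ge b}s_ie_i\lesssim b+V\sum_{s_i\ge b}e^{-s_i^2}\lesssim b.
$$

For the lower bound, take $m$ nonroot vertices with $q$ distinct parents. Place at each parent a particle of mass

$$
a=\min\Big\{V/q,\ \sqrt{\tfrac12\log(m+1)}\Big\}.
$$

Moving one particle to one of the $m$ vertices adds $a$ in that coordinate alone. Lemma 2.3, applied to these $m$ alternatives and the unmoved configuration, gives $R_\infty^*\gtrsim a$.

The children of a vertex with $\Delta$ children yield $\min\{V,\sqrt{\log(1+\Delta)}\}$. If $V\ge1$, any $\lceil\sqrt{\min\{n-1,V\}}\rceil$ nonroot vertices yield a multiple of $\sqrt{\log(1+\min\{n,V\})}$. Together these give (1.3). ∎

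## 5. The Threshold at $p=3$

**Theorem 3 (Sharpness).** *Fix $3\le p<\infty$ and $\sigma=1$.*

1. *For every large $L$ there are trees $T_1,T_2$ on $2L+1$ vertices, with the same $N_r$ at every scale, such that at $V=\sqrt L$,*
$$
R_p^*(T_1)\lesssim\sqrt L,\qquad R_p^*(T_2)\gtrsim\sqrt L\,(\log L)^{(p-1)/2}.
$$
2. *There are arbitrarily large trees, and budgets $V$, for which $R_p^*\gtrsim\Psi_p\log\log n$.*

*Proof of (1).* Start with a spine $o=v_0,\dots,v_L$. Form the comb $T_1$ by attaching one leaf to each of $v_0,\dots,v_{L-1}$. Form $T_2$ by attaching all $L$ leaves to $o$. Both trees have $N_1=2L$, and for $r\ge2$ their sets $B_r$ consist of the same spine vertices.

In $T_2$ we have $d_1(o)\ge L$. Proposition 3.3, with $r=1$ and $k=\lfloor\sqrt{L/\log L}\rfloor$, gives the lower bound. The Appendix proves $R_p^*(T_1)\lesssim1+V$. ∎

Part (2) uses two mechanisms. For $p>3$ the same mass causes errors at many scales, by splitting as it descends. For $p=3$, many scales each absorb a small share of the budget. Both are built from the following trees.

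Let $j_1,\dots,j_I$ be nonnegative integers with $j_{i+1}-j_i\in\{0,1\}$. The *bush* with these exponents grows from a base vertex in $I$ generations. In generation $i$, every current leaf (initially the base) receives $32$ paths of $4^{j_i}$ edges, called *legs*. The legs at each vertex are divided into two halves of $16$.

**Lemma 5.1.** *A particle of mass $2^{-j_1-1}$ at the base can be sent randomly into the bush so that every estimator has expected loss*

$$
\gtrsim2^{-j_1}\sum_{i=1}^I2^{(3-p)j_i}
$$

*on the bush, even when the flow outside the bush is known.*

*Proof.* In generation $i$ there will be $2^{j_i-j_1}$ particles of mass $a_i=2^{-j_i-1}$. Each is assigned a half, chooses one of its $16$ legs uniformly, and travels to the end. If $j_{i+1}=j_i$, it is then assigned the first half at that vertex. If $j_{i+1}=j_i+1$, it splits into two equal particles, one for each half.

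Let $\xi$ be the flow created, on and below a given leg of generation $i$, by a particle entering that leg and by its offspring. Put $Q_i=\mathbb E\exp\langle\xi,\xi'\rangle$. The leg contributes $a_i^24^{j_i}=1/4$ to the inner product. The two copies overlap further only when corresponding offspring choose the same leg. Thus

$$
Q_I=e^{1/4},\qquad Q_i\le e^{1/4}(1+Q_{i+1}/16)^2,
$$

and induction gives $Q_i\le2$.

Fix a particle of generation $i$, and condition on all choices except its own and those of its offspring. Lemma 2.3, with $m=16$ and $Q=2$, gives expected loss $\gtrsim4^{j_i}a_i^p$ on its $16$ legs. These sets of legs are disjoint, so the losses add. ∎

*Proof of (2) for $p>3$.* Take one bush in which each exponent $j=0,\dots,J-1$ occurs $\lceil2^{(p-3)j}\rceil$ times, and let $V=1/2$. Then $\log n\asymp2^{(p-3)J}$, and Lemma 5.1 gives $R_p^*\gtrsim J\asymp\log\log n$.

Given $r$, choose $j\ge0$ with $2^{(p-1)j}\asymp r$. There are $\lesssim2^{(p-3)j}$ generations with exponent at most $j$, and all later legs are longer than $4^j$. A path of $6r$ edges therefore meets

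$$
\lesssim2^{(p-3)j}+r4^{-j}\asymp r^{(p-3)/(p-1)}
$$

branching vertices. Hence $\log(eM_r(k)/k)\lesssim r^{(p-3)/(p-1)}$ for every $k$. It follows that

$$
G(r,k,M_r(k))\le Vr\Big(\frac{\log(eM_r(k)/k)}r\Big)^{(p-1)/2}\lesssim1,
$$

so $\Psi_p\lesssim1$. ∎

*Proof of (2) for $p=3$.* Let $J$ be large and $m=\lfloor\log_{32}J\rfloor$. For each $j=1,\dots,J$, take $2^j$ bushes with $m$ generations and constant exponent $j$. Attach their bases along a path from the root, at spacing $m4^J$. Then $\log n\asymp J$. The budget $V=J/2$ supplies every bush with an independent particle, so Lemma 5.1 gives $R_3^*\gtrsim Jm$.

We next bound the local profile. If $r>m4^J$, only the supporting path meets $B_r$. Otherwise each set $D_r(z)$ meets at most seven bushes. The supporting path and the bushes with legs of length at least $r$ contribute $O(1)$ points to it. Fewer than $2\sqrt r$ bushes have shorter legs, and each contains at most $2\cdot32^m\le2J$ points of $B_r$, by Lemma 2.1(1). Therefore

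$$
M_r(k)\lesssim k+J\sqrt r.
$$

If $k\ge J\sqrt r$, then $G(r,k,M_r(k))\le V\log(eM_r(k)/k)\lesssim J$. Otherwise, with $u=k/(J\sqrt r)<1$,

$$
G(r,k,M_r(k))\le kr^{-1/2}\log^{3/2}(eM_r(k)/k)\le Ju\log^{3/2}(C/u)\lesssim J.
$$

Thus $\Psi_3\lesssim J$, while $m\asymp\log\log n$. ∎

## Appendix. The Risk on the Comb

We prove $R_p^*(T_1)\lesssim1+V$ for $p\ge3$. Write $\mu_i$ and $Y_i$ for the values at $v_i$. Put $\hat\mu_0=V$, and let $\hat\mu_1,\dots,\hat\mu_L$ be the nonincreasing least squares fit to $Y_1,\dots,Y_L$. The min–max formula (Robertson, Wright and Dykstra, 1988) states that

$$
\hat\mu_i=\min_{a\le i}\max_{b\ge i}\bar Y_{[a,b]}=\max_{b\ge i}\min_{a\le i}\bar Y_{[a,b]}.
$$

For $\ell\le\min\{i,L+1-i\}$, take $a=i-\ell+1$ in the first expression and $b=i+\ell-1$ in the second. Doob's inequality for the reversed martingale of sample means gives, as in Zhang (2002),

$$
\mathbb E|\hat\mu_i-\mu_i|^p\lesssim\big(\mu_{i-\ell+1}-\mu_{i+\ell-1}+\ell^{-1/2}\big)^p.
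$$

Let $\ell_i$ be the largest admissible $\ell$ with $\mu_{i-\ell+1}-\mu_{i+\ell-1}\le\ell^{-1/2}$. The risk at $i$ is then $\lesssim\ell_i^{-3/2}$. Indices with $\ell_i=\min\{i,L+1-i\}$ contribute $O(1)$ in total.

For every other index, $\mu$ drops by more than $(\ell_i+1)^{-1/2}$ across the interval $[i-\ell_i,i+\ell_i]$. Select disjoint intervals from this family greedily, in order of increasing length. Their centers $c$ satisfy $\sum_c\ell_c^{-1/2}\lesssim V$. Each interval of the family meets a selected interval that is no longer than itself, so $\ell_i\ge\max\{\ell_c,|i-c|/2\}$ for some center $c$. Summing over these indices,

$$
\sum_i\ell_i^{-3/2}\le\sum_c\sum_{i\in\mathbb Z}\max\{\ell_c,|i-c|/2\}^{-3/2}\lesssim\sum_c\ell_c^{-1/2}\lesssim V.
$$

The flow at the leaf attached to $v_i$ lies in $[0,\delta_i]$, where $\delta_i=\mu_i-\mu_{i+1}$. Estimate it by clipping its observation to $[0,[\hat\mu_i-\hat\mu_{i+1}]_+]$. With $\zeta$ the noise at that leaf, the error is at most

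$$
\min\{|\zeta|,\delta_i\}+|\hat\mu_i-\mu_i|+|\hat\mu_{i+1}-\mu_{i+1}|.
$$

Since $\mathbb E\min\{|\zeta|,\delta_i\}^p\le\delta_i\,\mathbb E|\zeta|^{p-1}$ and $\sum_i\delta_i\le V$, the leaves also contribute $\lesssim1+V$. ∎
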